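\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\sib}{\operatorname{sib}}
\newcommand{\htr}{\operatorname{htr}}
\newcommand{\bi}{\leftrightarrow}

\title{A short proof of the half-trek criterion\\
for linear structural equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The half-trek criterion of Foygel, Draisma and Drton is a condition on
a mixed graph under which the parameters of the associated linear
structural equation model are rational functions of the covariance
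matrix. The difficult step in its proof is to show that a certain
determinant is not identically zero. This was done by expanding the
determinant over systems of treks and isolating a monomial that cannot
cancel. We give a proof with no expansion. One low-rank substitution
for the error covariance matrix splits the matrix in question into two
square factors, and each factor is the identity matrix at an explicit
point. The argument applies to all mixed graphs, cyclic or not. We also
give a short proof of the accompanying criterion for nonidentifiability.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A linear structural equation model describes a random vector
$X=(X_1,\dots,X_m)^T$ as the solution of a system
\[
X=\lambda_0+\Lambda^TX+\varepsilon .
\]
Here $\Lambda=(\lambda_{vw})$ is a matrix of coefficients, and
$\varepsilon$ is a centered Gaussian vector with covariance matrix
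$\Omega=(\omega_{vw})$. When $I-\Lambda$ is invertible, the covariance
matrix of $X$ is
\begin{equation}
\label{eq:sigma}
\Sigma=(\sigma_{vw})=K^T\Omega K,\qquad K=(I-\Lambda)^{-1}.
\end{equation}
A particular model requires some entries of $\Lambda$ and $\Omega$ to
vanish, and one asks whether $\Sigma$ determines the others.

\begin{example}[Instrumental variable]
\label{ex:iv}
Let $X_3=\lambda_{03}+\lambda_{23}X_2+\varepsilon_3$, where
$\varepsilon_3$ may be correlated with $X_2$ but is uncorrelated with
$X_1$. Taking covariances with $X_1$ gives
$\sigma_{12}\lambda_{23}=\sigma_{13}$. This determines $\lambda_{23}$
provided that $\sigma_{12}\neq0$. The general argument has the same two
steps: find linear equations for the coefficients, and show that their
determinant is nonzero.
\end{example}

The zero pattern is recorded by a mixed graph $G=(V,D,B)$ with node set
$V=\{1,\dots,m\}$, a set $D$ of directed edges $v\to w$ and a set $B$ of
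bidirected edges $v\bi w$, the latter being unordered pairs. There are
no self-loops. Directed cycles are allowed, and two nodes may be joined
by edges of both kinds. Write $\R^D$ for the space of real $m\times m$
matrices with $\lambda_{vw}=0$ unless $v\to w\in D$. Write
$\mathbb{S}(B)$ for the space of real symmetric $m\times m$ matrices
with $\omega_{vw}=0$ unless $v=w$ or $v\bi w\in B$. The parameter space
is the nonempty open set
\[
\Theta=\{(\Lambda,\Omega)\in\R^D\times\mathbb{S}(B):
\det(I-\Lambda)\neq0,\ \Omega\text{ positive definite}\},
\]
and $\phi_G$ is the map on $\Theta$ that sends $(\Lambda,\Omega)$ to the
matrix $\Sigma$ in \eqref{eq:sigma}. A \emph{proper algebraic subset} of
$\Theta$ is the common zero set in $\Theta$ of a family of polynomials
that are not all zero.

\begin{definition}
The graph $G$ is \emph{rationally identifiable} if some rational map
$\psi$ satisfies $\psi(\phi_G(\theta))=\theta$ for all $\theta\in\Theta$
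outside a proper algebraic subset. The map $\phi_G$ is \emph{generically
infinite-to-one} if the fiber $\phi_G^{-1}(\phi_G(\theta))$ is infinite
for all $\theta\in\Theta$ outside a proper algebraic subset.
\end{definition}

\citet{fdd} proved that a graphical condition, the half-trek criterion,
implies rational identifiability. They also gave a related condition
under which $\phi_G$ is generically infinite-to-one. Their sufficient
condition improves on the G-criterion of \citet{brito}. It has since
been extended to subsets of the edges \citep{chen,weihs} and to models
with explicit latent variables \citep{barber,sturma}, and the resulting
estimators are studied by \citet{mareis}. For a survey, see
\citet{drton}.

This paper gives a simpler proof of the half-trek criterion in its full
generality. The linear equations are those of \citet{fdd}. The new part
is the proof that their determinant is nonzero (Lemma~\ref{lem:invert}),
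which consists of one substitution and two evaluations. We prove the
nonidentifiability theorem as well. Neither proof uses any earlier
result on graphical models.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main}
states the two theorems. Section~\ref{sec:earlier} compares our
arguments with earlier ones. The proofs are in Section~\ref{sec:proofs},
and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries on half-treks}
\label{sec:prelim}

The \emph{parents} and \emph{siblings} of a node $v$ form the sets
$\pa(v)=\{w:w\to v\in D\}$ and $\sib(v)=\{w:w\bi v\in B\}$. A directed
path may repeat nodes, and it may consist of a single node. A
\emph{half-trek} with source $y$ and target $p$ has one of the forms
\[
y=w\to\cdots\to p\qquad\text{or}\qquad y\bi w\to\cdots\to p .
\]
In both cases its \emph{left side} is the node $y$, and its \emph{right
side} is the directed path from $w$ to $p$. We write $\htr(v)$ for the
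set of targets of half-treks with source $v$, with $v$ and its siblings
removed.

Let $Y,P\subseteq V$ be sets of the same size $n$, not necessarily
disjoint. A \emph{system of half-treks} from $Y$ to $P$ consists of $n$
half-treks whose sources make up $Y$ and whose targets make up $P$. Its
left sides are automatically distinct. It has \emph{no sided
intersection} if no two of its right sides share a node.

Let $e_v$, $v\in V$, be the standard basis of $\R^m$. For a list of
nodes $W=(w_1,\dots,w_n)$, let $E_W$ be the $m\times n$ matrix with
columns $e_{w_1},\dots,e_{w_n}$. Submatrices are written
$K_{W,P}=E_W^TKE_P$. We need two facts about $K=(I-\Lambda)^{-1}$.

\begin{itemize}
\item[(K1)] \emph{If $G$ has no directed path from $u$ to $y$, then
$K_{uy}=0$.} Indeed, $(\Lambda^k)_{uy}=0$ for all $k\ge0$, and $K$ is a
linear combination of powers of $\Lambda$ by the Cayley--Hamilton
theorem.

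\item[(K2)] \emph{Take pairwise disjoint directed paths from $w_i$ to
$p_i$, $i=1,\dots,n$, without repeated nodes. If $\Lambda$ has entry $1$
on their edges and $0$ elsewhere, then $K$ exists and $K_{W,P}=I_n$.}
Indeed, $\Lambda$ is nilpotent, and $K=I+\Lambda+\dots+\Lambda^{m-1}$
counts the directed paths that use only these edges. From $w_i$ to $p_j$
there is one such path if $i=j$, and none otherwise.
\end{itemize}

\section{Identifiability and nonidentifiability results}
\label{sec:main}

The following definition and both theorems are due to \citet{fdd}. The
theorems carry the same numbers there.

\begin{definition}
\label{def:htc}
The \emph{half-trek criterion} (HTC) for a node $v$ asks of a set
$Y\subseteq V$ that
\begin{itemize}
\item[(i)] $Y$ has as many elements as $\pa(v)$;
\item[(ii)] $Y$ contains neither $v$ nor a sibling of $v$;
\item[(iii)] some system of half-treks from $Y$ to $\pa(v)$ has no sided
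intersection.
\end{itemize}
\end{definition}

\begin{theorem}[HTC-identifiability]
\label{thm:id}
A mixed graph $G$ is rationally identifiable if it admits sets
$Y_v\subseteq V$, $v\in V$, and a total order $\prec$ on $V$ with the
following property. For every $v$, the set $Y_v$ satisfies the half-trek
criterion for $v$, and all nodes of $Y_v\cap\htr(v)$ precede $v$.
\end{theorem}

\begin{theorem}[HTC-nonidentifiability]
\label{thm:nonid}
The map $\phi_G$ is generically infinite-to-one unless $G$ admits sets
$Y_v\subseteq V$, $v\in V$, with the following property. Every $Y_v$
satisfies the half-trek criterion for $v$, and no two nodes $v,w$ have
both $v\in Y_w$ and $w\in Y_v$.
\end{theorem}

The idea behind our proof of Theorem~\ref{thm:id} is as follows. The
coefficients on the $n$ edges into $v$ solve a linear system whose
matrix has the form $A=Z^TK^T\Omega KE_P$. If $\Omega=FF^T$ and $F$ has
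exactly $n$ columns, then $A$ is a product of two square matrices. We
give $F$ one column for each half-trek, supported on its source and on
the first node of its right side. One factor of $A$ is then invertible
because the sources are distinct. The other is invertible because the
right sides are disjoint.

\begin{example}
\label{ex:five}
Let $G$ be the cyclic graph on five nodes with
\[
D=\{2\to3,\ 3\to5,\ 4\to5,\ 5\to2\},\qquad
B=\{1\bi2,\ 2\bi4,\ 3\bi5,\ 4\bi5\}.
\]
Take $Y_1=Y_4=\varnothing$, $Y_2=\{3\}$, $Y_3=\{1\}$ and $Y_5=\{1,2\}$.
Suitable half-treks are $3\to5$ for node $2$, then $1\bi2$ for node $3$,
and the pair $1\bi2\to3$ and $2\bi4$ for node $5$. The only nonempty
sets $Y_v\cap\htr(v)$ are $\{3\}$ for $v=2$ and $\{2\}$ for $v=5$. So
Theorem~\ref{thm:id} applies with any order in which $3\prec2\prec5$.
\end{example}

\section{Earlier proofs}
\label{sec:earlier}

To show that $\det A\neq0$, \citet[Lemma~2]{fdd} write the entries of
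$A$ as sums over treks, which are formal power series when $G$ has
cycles. They expand the determinant over trek systems and select a
half-trek system with no sided intersection and of minimal total length.
They must then prove that no other trek system has the same monomial,
which is Lemma~1 of their supplement. This step needs care, because a
monomial records neither the side on which a directed edge is used nor
the direction in which a bidirected edge is crossed.
\citet[Appendix~B]{weihs} follow the same route and invoke the same
lemma. The proof below needs no trek expansion, no minimal system and no
uniqueness lemma.

Other approaches go through more general results. \citet{chen} reduce
the criterion to the method of instrumental sets by introducing
auxiliary variables. \citet{sturma} develop trek separation in subgraphs
to handle matrices whose blocks come from different covariance matrices.

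The closest precedent for our argument is in \citet[Lemma~3.2 and
Proposition~3.4]{std}. For a directed acyclic graph, they use the
Cauchy--Binet formula to write a minor of $\Sigma$ as a sum of products
of two minors of $K$. They then treat the two factors separately with
the Gessel--Viennot--Lindstr\"om lemma. Bidirected edges are replaced by
latent common parents, and cycles are covered by \citet{dst}. We borrow
both the separate treatment of the two sides and the use of latent
parents; the latter also underlies the models of \citet{barber}. What we
add is the choice of exactly one latent variable per half-trek and no
other noise. This leaves a single product, so nothing can cancel.

For Theorem~\ref{thm:nonid} we keep the Jacobian argument of
\citet{fdd}. Their Lemma~3 obtains half-treks from a nonzero minor by
the Cauchy--Binet formula and Menger's theorem. We read the half-treks
off a single permutation, using the classical correspondence between
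matchings and disjoint paths of \citet{ingleton}. The direction we need
is proved in Lemma~\ref{lem:converse}.

\section{Proofs for the half-trek criterion}
\label{sec:proofs}

The proof of Theorem~\ref{thm:id} uses only linear algebra and the facts
(K1) and (K2).

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Regard the free entries of $\Lambda$ and $\Omega$ as indeterminates. Let
$\R(\Sigma)$ be the subfield of $\R(\lambda,\omega)$ generated over $\R$
by the entries of $\Sigma$. It suffices to show that $\Lambda$ has
entries in $\R(\Sigma)$. For then so does
$\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$, and every parameter is a
quotient of polynomials in $\Sigma$, with a common denominator
$g(\Sigma)$ that is nonzero in $\R(\lambda,\omega)$. These formulas hold
on $\Theta$ outside the proper algebraic subset $\{g\circ\phi_G=0\}$.

We treat the columns of $\Lambda$ by induction along $\prec$. Fix a node
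$v$ and put $P=\pa(v)$, $Y=Y_v$ and $S=Y\cap\htr(v)$. We may assume
$P\neq\varnothing$. Let $Z$ be the matrix with columns
\begin{equation}
\label{eq:Z}
z_y=
\begin{cases}
(I-\Lambda)e_y, & y\in S,\\
e_y, & y\in Y\setminus S.
\end{cases}
\end{equation}
All nodes of $S$ precede $v$, so $Z$ has entries in $\R(\Sigma)$.

The vector $\Omega e_v$ is supported on $\{v\}\cup\sib(v)$, and every
vector $Kz_y$ vanishes on this set. For $y\in S$, this follows from
$Kz_y=e_y$ and condition (ii). A node $y\in Y\setminus S$ lies outside
$\{v\}\cup\sib(v)\cup\htr(v)$, so no directed path leads from
$\{v\}\cup\sib(v)$ to $y$, and (K1) applies. Therefore
\[
Z^T\Sigma(I-\Lambda)e_v=(KZ)^T\Omega e_v=0 .
\]
Since $\Lambda e_v=E_P\Lambda_{P,v}$, this says that
\[
(Z^T\Sigma E_P)\,\Lambda_{P,v}=Z^T\Sigma e_v .
\]
This is a square linear system over $\R(\Sigma)$. Its determinant is
nonzero by condition (iii) and Lemma~\ref{lem:invert} below. Hence
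$\Lambda_{P,v}$ has entries in $\R(\Sigma)$.
\end{proof}

\begin{lemma}
\label{lem:invert}
Suppose some system of half-treks from $Y$ to $P$ has no sided
intersection. Let $S$ be any subset of $Y$, and define $Z$ by
\eqref{eq:Z}. Then $\det(Z^T\Sigma E_P)$ is a nonzero element of
$\R(\lambda,\omega)$.
\end{lemma}

\begin{proof}
Let the $i$th half-trek have source $y_i$ and right side
$w_i\to\cdots\to p_i$, and list $Y$, $W$ and $P$ in this order. After
deleting cycles, we may assume that no right side repeats a node. With a
new indeterminate $t$, put
\[
F=(1-t)E_Y+tE_W .
\]
The $i$th column of $F$ is supported on $\{y_i,w_i\}$, which is a single
node or a bidirected edge. So $FF^T$ has the zeros required in
$\mathbb{S}(B)$. The determinant is a polynomial in the entries of
$\Omega$ with coefficients in $\R(\lambda)$. It is therefore enough to
show that it is nonzero after the substitution $\Omega=FF^T$, and
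positive definiteness plays no role. The substitution gives
\begin{equation}
\label{eq:factor}
Z^T\Sigma E_P=L^TR,\qquad L=F^TKZ,\qquad R=F^TKE_P,
\end{equation}
where $L$ and $R$ are $n\times n$ matrices and $n=|Y|$.

At $t=0$ and $\Lambda=0$ we have $F=Z=E_Y$ and $K=I$, so $L=I_n$.

At $t=1$, with $\Lambda$ equal to $1$ on the edges of the right sides
and $0$ elsewhere, we have $R=K_{W,P}=I_n$ by (K2).

Thus $\det L$ and $\det R$ are nonzero elements of the field
$\R(\lambda,t)$, and so is their product.
\end{proof}

This completes the proof of Theorem~\ref{thm:id}.

\begin{example}[Example~\ref{ex:five}, continued]
For $v=5$ we have $Y=(1,2)$, $W=(2,4)$, $P=(3,4)$ and $S=\{2\}$. The
factors in \eqref{eq:factor} are
\[
L=\begin{pmatrix}1-t&t\\0&1-t\end{pmatrix},\qquad
R=\begin{pmatrix}tK_{23}&0\\(1-t)K_{23}+tK_{43}&t\end{pmatrix},
\]
with $K_{23}=\lambda_{23}/(1-\lambda_{23}\lambda_{35}\lambda_{52})$. The
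product of their determinants is $t^2(1-t)^2K_{23}$. It vanishes at both
points used in the proof, so it matters that each factor can be
evaluated at its own point.
\end{example}

\begin{remark}
The same proof covers general treks. In a trek the left side is a
directed path $u_i\to\cdots\to y_i$, where $u_i=w_i$ or $u_i\bi w_i$.
Suppose the left sides are pairwise disjoint, as are the right sides,
and that the left side is a single node whenever $y_i\in S$. Delete
cycles on both sides and take $F=(1-t)E_U+tE_W$. Evaluate $L$ at $t=0$,
with $\Lambda$ equal to $1$ on the edges of the left sides and $0$
elsewhere. None of these edges enters $S$, so $Z=E_Y$ and
$L=K_{U,Y}=I_n$ by (K2). The factor $R$ is evaluated as before. Hence
Theorem~\ref{thm:id} also holds when (iii) allows general treks from the
nodes outside $\htr(v)$. This is the weak half-trek criterion of
\citet{fdd}.
\end{remark}

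For the second theorem we use the constant rank theorem from calculus:
if the differential of a smooth map on an open subset of $\R^d$ has rank
$r$ everywhere, then every nonempty fiber is a manifold of dimension
$d-r$.

\begin{proof}[Proof of Theorem~\ref{thm:nonid}]
Assume that $\phi_G$ is not generically infinite-to-one. The minors of
its Jacobian are rational functions, so its differential attains its
maximal rank $r$ on the complement of a proper algebraic subset of
$\Theta$. If $r<\dim\Theta$, then the fiber through every point of this
open set is infinite by the constant rank theorem. Hence the
differential is injective at some point $(\Lambda,\Omega)\in\Theta$,
which we now fix.

Let $\dot\Sigma$ be the derivative of $\phi_G$ in the direction
$(\dot\Lambda,\dot\Omega)\in\R^D\times\mathbb{S}(B)$, and put
$H=(I-\Lambda)^T\Sigma=\Omega K$. Differentiating
$(I-\Lambda)^T\Sigma(I-\Lambda)=\Omega$ gives
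\begin{equation}
\label{eq:diff}
(I-\Lambda)^T\dot\Sigma(I-\Lambda)
=\dot\Omega+H\dot\Lambda+(H\dot\Lambda)^T .
\end{equation}
Define linear forms on $\R^D$ by
\[
\ell_{yv}(\dot\Lambda)=(H\dot\Lambda)_{yv}
=\sum_{p\in\pa(v)}H_{yp}\dot\lambda_{pv},
\]
and consider the sums $\ell_{yv}+\ell_{vy}$, one for each unordered pair
of distinct nodes with $y\bi v\notin B$. Suppose they all vanish at
$\dot\Lambda$. Then $\dot\Omega=-H\dot\Lambda-(H\dot\Lambda)^T$ lies in
$\mathbb{S}(B)$ and gives $\dot\Sigma=0$ in \eqref{eq:diff}, so
$\dot\Lambda=0$ by injectivity. The sums therefore span the dual space
of $\R^D$.

Select a basis from among these sums. Because the determinant is
multilinear, we can keep one summand of each selected sum and still have
a basis. Let $Y_v$ be the set of nodes $y$ for which $\ell_{yv}$ is
kept. By construction $Y_v$ satisfies (ii), and $y\in Y_v$ excludes
$v\in Y_y$. The form $\ell_{yv}$ involves only column $v$ of
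$\dot\Lambda$. So for each $v$, the forms $\ell_{yv}$ with $y\in Y_v$
are a basis of the linear forms in the $|\pa(v)|$ free entries of that
column. In other words, $H_{Y_v,\pa(v)}$ is square and invertible. This
gives (i), and Lemma~\ref{lem:converse} below gives (iii).
\end{proof}

\begin{lemma}
\label{lem:converse}
Let $Y,P\subseteq V$ have the same size. If $(\Omega K)_{Y,P}$ is
invertible at some point of $\Theta$, then some system of half-treks
from $Y$ to $P$ has no sided intersection.
\end{lemma}

\begin{proof}
Let $Q=V\setminus P$, and list the nodes of $P$ before those of $Q$. The
$m\times m$ matrix
\[
M=\begin{pmatrix}\Omega_{Y,V}\\(I-\Lambda)_{Q,V}\end{pmatrix}
\qquad\text{satisfies}\qquad
MK=\begin{pmatrix}(\Omega K)_{Y,P}&(\Omega K)_{Y,Q}\\0&I\end{pmatrix}.
\]
So $\det M\neq0$, and we can pick one nonzero entry from each row of
$M$, all in different columns. Denote these columns by $w(y)$ for the
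upper rows $y\in Y$ and by $f(u)$ for the lower rows $u\in Q$. The maps
$w$ and $f$ are injective and have disjoint images. Moreover,
$w(y)\in\{y\}\cup\sib(y)$, and either $f(u)=u$ or $u\to f(u)\in D$.

For each $y\in Y$, start at $w(y)$ and apply $f$ for as long as the
current node lies in $Q$. No node occurs twice, within one sequence or
across two. Indeed, if $f^a(w(y))=f^b(w(y'))$ with $a\le b$, then
$w(y)=f^{b-a}(w(y'))$, which forces $a=b$ and $y=y'$. The sequences are
therefore finite, pairwise disjoint directed paths that end in $P$.
Since $|Y|=|P|$, they are the right sides of a system of half-treks from
$Y$ to $P$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Absence of sided intersection consists of two separate conditions, one
on the left sides of the treks and one on the right sides. The
substitution $\Omega=FF^T$ turns them into the invertibility of two
separate matrices. Each is checked at a point where $\Lambda$ is
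supported on disjoint paths, so cycles in the graph cause no additional
work.

In Lemma~\ref{lem:invert}, the set $P$ need not be a parent set and the
subset $S$ is arbitrary. It would be interesting to know whether a
similar substitution shortens the proofs of the latent variable criteria
of \citet{barber} and \citet{sturma}, in which $\Omega$ no longer ranges
over an open subset of a linear space.

\end{document}
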